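# Lines in moduli spaces of stable bundles: a short proof of the Mok–Sun classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mok and Sun determined all lines in the moduli space of stable bundles of arbitrary rank and fixed determinant on a curve. We give a short proof of their theorem. A rational curve through a stable bundle $V$ defines a chain of subsheaves of $V$, and its degree is a sum of positive integers, one for each proper member of the chain. For a line there is only one proper member $A$, and the line is a pencil of extensions of $V/A$ by $A$. No second Chern classes, relative Harder–Narasimhan filtrations or jumping lines are needed.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$, let $L$ be a line bundle of degree $d$ on $C$, let $r\ge2$, and put $h=\gcd(r,d)$. Let $M$ be the moduli space of stable bundles of rank $r$ and determinant $L$. Let $\Theta$ be the restriction to $M$ of the ample generator of the Picard group of the semistable moduli space. The *degree* of $\phi:\mathbb P^1\to M$ is $\deg\phi=\deg\phi^*\Theta$. A *line* is the image of a morphism of degree one.

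For a coherent sheaf $S$ on $C$, put
$$\delta(S)=\frac{d\operatorname{rk}S-r\deg S}{h}\in\mathbb Z .$$
This function is additive in exact sequences. It vanishes on bundles of rank $r$ and degree $d$, and equals $-r/h$ on the skyscraper sheaf $\mathcal O_x$ of a point.

Call a pair $(A,B)$ of sheaves on $C$ *admissible* if it has one of the following two types.

* **(E)** $A$ and $B$ are stable bundles with $\operatorname{rk}A+\operatorname{rk}B=r$, $\det A\otimes\det B\cong L$ and $d\operatorname{rk}A-r\deg A=h$.
* **(H)** $h=r$, $B=\mathcal O_x$ for some $x\in C$, and $A$ is a stable bundle of rank $r$ and determinant $L(-x)$.

In both cases $\delta(A)=1$ and $\delta(B)=-1$. Write $0\to A\to V_e\to B\to0$ for the extension with class $e\in\operatorname{Ext}^1(B,A)$. Our projective spaces parametrize one-dimensional subspaces. A *stable pencil* is a linear embedding $\sigma:\mathbb P^1\to\mathbb P\operatorname{Ext}^1(B,A)$ such that every $V_{\sigma(t)}$ is a stable bundle.

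**Theorem 1 (Mok–Sun).** *The morphisms $\mathbb P^1\to M$ of degree one are exactly the maps $t\mapsto[V_{\sigma(t)}]$, where $(A,B)$ is admissible and $\sigma$ is a stable pencil. The morphism determines $(A,B,\sigma)$ up to isomorphism. In particular:*

1. *if $h\ne r$, every line in $M$ is of type* (E)*;*
2. *if $h=r$, every line in $M$ is of type* (E) *or* (H)*.*

Type (E) is Construction 2.3 of [MS]. Type (H) is their Construction 2.6, the Hecke curves of Narasimhan and Ramanan [NR]; the dictionary is recalled at the end of §3. Thus Theorem 1 contains the main theorem [MS, Theorem 2.7], together with its converse and uniqueness.

### The known proof

The simplest proof I know for arbitrary rank and degree is that of [MS], which rests on Sun's paper [Su]. One represents $\phi$ by a bundle $E$ on $C\times\mathbb P^1$ and then takes the following steps.

1. Identify the anticanonical degree with $c_2(\mathcal End\,E)$.
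2. Expand this Chern class along the relative Harder–Narasimhan filtration of $E$, obtaining Sun's degree formula.
3. Prove, following Gieseker and Li [GL], that a torsion-free sheaf with trivial generic splitting type has $c_2\ge0$, with equality only for pullbacks from $C$.
4. Treat the case $c_2=1$ by an elementary transformation along a jumping line.
5. Prove stability of the resulting bundles on $C$ by slope estimates, and compute the degrees of the two constructions separately.

Castravet [Ca] studied rational curves of all degrees when $r=2$ and $d$ is odd. Liu [Li] studied curves of small degree in higher rank. The treatment of arbitrary rank and degree by Mustopa and Teixidor i Bigas [MT, §1] again uses steps 1–4.

### What is new

The new contribution is the proof. Steps 1–3 are replaced by the formula
$$\deg\phi=\sum_{k\ge0}\delta(W_k),$$
where the $W_k$ are nonzero subsheaves of a single stable bundle on $C$. The formula comes from one long exact sequence, and its terms are nonnegative by the definition of stability.

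The $W_k$ need not be saturated. For this reason Hecke curves need no separate argument, and step 4 disappears. Step 5 reduces to the integrality of $\delta$ and one degree computation for both types. No result of [MS] or [Su] is used.

The complete proof is in §§2–3. In §4 we determine which extensions $V_e$ are stable, correcting one direction of [MS, Lemma 2.2]. We also recover the description of the scheme of degree one morphisms [MS, Theorem 3.1].

Three ideas come from elsewhere. The resolution of the diagonal in Step 2 below is the simplest case of Beilinson's [Be]. The sum $\sum\delta(W_k)$ has the familiar form of the Hilbert–Mumford weight of a filtration, as in King [Ki]. Both kinds of curves are written as extensions on $C\times\mathbb P^1$ in [Su], [MS] and [MT].

## 2. Preliminaries

Put $X=C\times\mathbb P^1$, with projections $f:X\to C$ and $\pi:X\to\mathbb P^1$. For a sheaf $E$ on $X$, write $E(k)=E\otimes\pi^*\mathcal O(k)$ and $E_t=E|_{C\times\{t\}}$. We use two standard facts about $M$.

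**Families.** *Every $\phi:\mathbb P^1\to M$ is induced by a vector bundle $E$ on $X$, unique up to isomorphism and twists $E\mapsto E(k)$.*

Indeed, universal bundles exist étale locally on $M$, and stable bundles have only scalar automorphisms. The obstruction to gluing therefore lies in $H^2_{\text{ét}}(\mathbb P^1,\mathbb G_m)$, which vanishes by Tsen's theorem. Two gluings differ by an element of $\operatorname{Pic}\mathbb P^1$.

**The theta bundle** (Drézet–Narasimhan [DN]). *Let $G$ be a general bundle on $C$ of rank $r/h$ and degree $(r(g-1)-d)/h$. Then $\Theta$ is the determinant line bundle associated with $G$. Thus, for any $E$ inducing $\phi$,*
$$\phi^*\Theta\cong\big(\det R\pi_*(E\otimes f^*G)\big)^{-1}.$$

Riemann–Roch on $C$ gives $\chi(S\otimes G)=-\delta(S)$ for every coherent sheaf $S$. In particular $R\pi_*(E\otimes f^*G)$ has virtual rank zero, so its degree on $\mathbb P^1$ equals its Euler characteristic. Computing that Euler characteristic through $f$ instead of $\pi$, we get
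$$\deg\phi=-\chi(X,E\otimes f^*G)=\delta(f_*E)-\delta(R^1f_*E).\tag{1}$$

We also use the Künneth formula. For coherent sheaves $S,T$ on $C$ and $j-i\ge-1$, it reads
$$\operatorname{Ext}^n_X\big(f^*S(i),f^*T(j)\big)=\operatorname{Ext}^n_C(S,T)\otimes H^0\big(\mathbb P^1,\mathcal O(j-i)\big).\tag{2}$$

Finally, we restate stability in terms of $\delta$.

**Lemma 2.** *Let $S$ be a nonzero vector bundle on $C$, and let $S'$ range over its nonzero proper subsheaves.*

* *If $\delta(S)$ is $0$ or $1$, then $S$ is stable if and only if $\delta(S')\ge1$ for all $S'$.*
* *If $\delta(S)=-1$, then $S$ is stable if and only if $\delta(S')\ge0$ for all $S'$.*

*Proof.* Put $\lambda=\operatorname{rk}S'/\operatorname{rk}S\in(0,1]$. Stability says that $\delta(S')>\lambda\,\delta(S)$ for all $S'$, and it suffices to test those with $\lambda<1$. Both statements follow because $\delta(S')$ is an integer. ∎

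## 3. Proof of Theorem 1

### Step 1. The degree of any rational curve

Let $E$ induce $\phi:\mathbb P^1\to M$, and put
$$F_k=f_*E(k),\qquad Q_k=R^1f_*E(k).$$
By Serre vanishing, $Q_k=0$ for $k\gg0$. For $k\ll0$, the torsion-free sheaf $F_k$ vanishes at the generic point of $C$, so $F_k=0$.

Choose coordinates $[u:v]$ on $\mathbb P^1$, let $o=[0:1]$, and put $V=E_o$. Trivialize $\mathcal O(k)$ at $o$ by $v^k$. Pushing the sequence $0\to E(k-1)\xrightarrow{u}E(k)\to V\to0$ down to $C$ gives
$$0\to F_{k-1}\to F_k\to V\to Q_{k-1}\to Q_k\to0.\tag{3}$$
Let $W_k\cong F_k/F_{k-1}$ be the image of $F_k$ in $V$. Multiplication by $v$ shows that $W_k\subseteq W_{k+1}$, and (3) shows that $W_k=V$ for $k\gg0$.

*Normalize* $E$ by the unique twist for which $F_0\ne0$ and $F_k=0$ for all $k<0$. Then
$$0\ne F_0=W_0\subseteq W_1\subseteq\cdots\subseteq V.$$
Apply (1) to $E(N)$ with $N\gg0$. Since $\delta$ is additive,
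$$\boxed{\ \deg\phi=\delta(F_N)=\sum_{k\ge0}\delta(W_k).\ }\tag{4}$$
The terms with $W_k=V$ vanish. Every other term is at least $1$, because $V$ is stable.

Now suppose that $\deg\phi=1$, and put $A=W_0$. Exactly one term of (4) is nonzero, and the chain is increasing. Hence
$$\delta(A)=1,\qquad A\ne V,\qquad W_k=V\ \text{ for all }k\ge1.$$

### Step 2. The curve is a pencil of extensions

Since $W_k=V$ for $k\ge1$, sequence (3) gives $Q_0\cong Q_1\cong Q_2\cong\cdots$. Thus $Q_0=0$. For $k=0$, sequence (3) then identifies $B:=V/A$ with $Q_{-1}$.

We now let the point $o$ vary. Let $p,q:X\times_CX\to X$ be the projections. The diagonal $\Delta\subset X\times_CX=C\times\mathbb P^1\times\mathbb P^1$ has ideal sheaf $p^*\mathcal O_X(-1)\otimes q^*\mathcal O_X(-1)$, so there is an exact sequence
$$0\to p^*\big(E(-1)\big)\otimes q^*\mathcal O_X(-1)\to p^*E\to p^*E|_\Delta\to0.$$
Apply $q_*$. Flat base change gives $R^iq_*p^*=f^*R^if_*$, and we obtain the exact sequence
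$$f^*F_{-1}(-1)\to f^*F_0\to E\to f^*Q_{-1}(-1)\to f^*Q_0.$$
Both end terms vanish, which leaves
$$0\to f^*A\to E\to f^*B(-1)\to0.\tag{5}$$

By (2), the class of (5) is $e_0\otimes u+e_1\otimes v$ for some $e_0,e_1\in\operatorname{Ext}^1(B,A)$. The sheaf $f^*B(-1)$ is flat over $\mathbb P^1$. So (5) restricts over each point $[u:v]$ to an extension of $B$ by $A$, and its class is $ue_0+ve_1$ up to a nonzero scalar.

None of these extensions splits, since stable bundles are indecomposable. Hence $e_0,e_1$ are linearly independent. The map $\sigma[u:v]=[ue_0+ve_1]$ is therefore a stable pencil, and $\phi(t)=[V_{\sigma(t)}]$.

### Step 3. The pair is admissible

We already have $\delta(A)=1$. The conditions on ranks and determinants follow from $0\to A\to V\to B\to0$, as does $\delta(B)=-1$.

Every nonzero subsheaf of $A$ is a proper subsheaf of $V$, so it has $\delta\ge1$. By Lemma 2, $A$ is stable.

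The preimage of a proper subsheaf $B'\subsetneq B$ is a nonzero proper subsheaf of $V$. Hence $1+\delta(B')\ge1$, that is, $\delta(B')\ge0$. There are two cases.

* If $B$ is locally free, it is stable by Lemma 2. This is type (E).
* Otherwise $B$ contains some $\mathcal O_x$. Since $\delta(\mathcal O_x)=-r/h<0$, this subsheaf is all of $B$. Then $\delta(B)=-1$ gives $h=r$. This is type (H).

### Step 4. Converse and uniqueness

Let $(A,B)$ be admissible and let $\sigma[u:v]=[ue_0+ve_1]$ be a stable pencil. By (2), the class $e_0\otimes u+e_1\otimes v$ defines an extension (5). Its middle term $E$ is flat over $\mathbb P^1$, and its fibres are the stable bundles $V_{\sigma(t)}$. So $E$ is a vector bundle and induces a morphism $\phi:\mathbb P^1\to M$.

Pushing (5) and its twists down to $C$ gives
$$f_*E=A,\qquad R^1f_*E=0,\qquad f_*E(k)=0\ \text{ for }k<0.$$
By (1), $\deg\phi=\delta(A)=1$.

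These equalities also show that $E$ is the normalized family of $\phi$, and that the first map in (5) is the evaluation map $f^*f_*E\to E$. Thus $\phi$ determines (5) up to isomorphism. It therefore determines $A$ and $B$, and it determines $(e_0,e_1)$ up to the action of $\operatorname{Aut}A\times\operatorname{Aut}B$. These automorphisms are scalars, so $\phi$ determines $\sigma$. ∎

### Type (H) and Hecke curves

We have $\operatorname{Ext}^1(\mathcal O_x,A)\cong A(x)/A$, and for $e\neq0$ the bundle $V_e$ is the preimage of $\mathbb Ce$ in $A(x)$. Equivalently, $V_e^\vee$ is the kernel of the map $A^\vee\to\mathcal O_x$ given by $e$. So a pencil of type (H) is the family of Hecke modifications of $A$ along a line in the projectivized fibre of $A$ at $x$. This is [MS, Construction 2.6].

That construction asks that $A$ be $(1,0)$-semistable, meaning that $(\deg W+1)/\operatorname{rk}W\le d/r$ for all nonzero proper subbundles $W\subset A$. For $h=r$ this inequality says $\delta(W)\ge1$. By Lemma 2 the condition is just the stability of $A$.

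## 4. Complements

Nothing in this section is needed for Theorem 1.

### Which extensions are stable

**Proposition 3.** *Let $(A,B)$ be admissible and let $e\ne0$. Then $V_e$ is a semistable vector bundle. In particular, if $h=1$, every linear embedding $\mathbb P^1\to\mathbb P\operatorname{Ext}^1(B,A)$ is a stable pencil. In general, $V_e$ fails to be stable exactly when one of the following holds:*

* (a) *$e$ maps to zero in $\operatorname{Ext}^1(B',A)$ for a nonzero subsheaf $B'\subset B$ with $\delta(B')=0$;*
* (b) *$e$ maps to zero in $\operatorname{Ext}^1(B,A'')$ for a nonzero quotient $A''$ of $A$ with $\delta(A'')=0$.*

*Proof.* Let $W\subset V_e$ be a nonzero proper subsheaf. Put $A'=W\cap A$ and let $B'$ be the image of $W$ in $B$, so that $\delta(W)=\delta(A')+\delta(B')$. By Lemma 2, $\delta(A')\ge1$ unless $A'=0$, and $\delta(B')\ge0$ unless $B'=B$. (The second statement is trivial in type (H).)

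The two exceptions cannot occur together, since $W$ would then split the extension. Hence $\delta(W)\ge0$. This excludes torsion in $V_e$ and proves semistability.

If $\delta(W)=0$, one of the exceptions occurs. If $A'=0$, then $W\cong B'$, which gives (a). If $B'=B$, then $V_e/W\cong A/A'$, which gives (b). Conversely, in case (a) the sheaf $B'$ lifts to $V_e$, and in case (b) the map $A\to A''$ extends to $V_e$. The lift, or the kernel of the extended map, is a nonzero proper subsheaf with $\delta=0$. ∎

**Example.** Take $r=2$ and $L=\mathcal O_C$. Let $B$ be a line bundle of degree $1$ and let $A=B^{-1}$. The map $\operatorname{Ext}^1(B,A)\to\operatorname{Ext}^1(B(-x),A)$ goes from a space of dimension $g+1$ to one of dimension $g$. So some nonzero $e$ satisfies (a), and $V_e$ is not stable.

Lemma 2.2 of [MS] asserts that every nonsplit extension of type (E) is stable. The example shows that this can fail for $h>1$. Their Construction 2.3 must therefore be restricted to lines in the stable locus, as in Theorem 1. Their conclusion that all lines in $M$ arise from the two constructions is unaffected.

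### The scheme of degree one morphisms

The rank $a$ of $A$ in an admissible pair satisfies $0<a\le r$ and $ad\equiv h\pmod r$. The value $a=r$ corresponds to type (H). Fix such an $a$ and put $b=r-a$.

Since $\delta(A)=1$ and $\delta(B)=-1$, each of $A$ and $B$ has coprime rank and degree. They therefore vary in smooth fine moduli spaces, of dimensions $a^2(g-1)+1$ and $b^2(g-1)+1$. For $b=0$ the second space is $C$.

The admissible pairs form the fibre $R_a$ over $L$ of the map $(A,B)\mapsto\det A\otimes\det B\in\operatorname{Pic}^dC$. Tensoring $A$ with line bundles of degree zero shows that all fibres are isomorphic. By generic smoothness, $R_a$ is smooth of pure codimension $g$.

We have $\operatorname{Hom}(B,A)=0$, because nonzero quotients of $B$ have $\delta<0$ and nonzero subsheaves of $A$ have $\delta>0$. Hence the spaces $\operatorname{Ext}^1(B,A)$ form a vector bundle $\mathcal G$ on $R_a$ of rank $ab(g-1)+h$, and there is a universal extension over $\mathbb P(\mathcal G)$ [La].

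The stable pencils form an open subset $H_a\subset\mathbb P(\mathcal G\oplus\mathcal G)$, possibly empty. It is smooth of pure dimension
$$(a^2+b^2)(g-1)+2-g+2\big(ab(g-1)+h\big)-1=\dim M+2h.$$

**Corollary 4** (cf. [MS, Theorem 3.1]). *The universal extensions induce an isomorphism from $\bigsqcup_aH_a$ onto the scheme $\operatorname{Hom}_1(\mathbb P^1,M)$ of degree one morphisms.*

*Proof.* The induced morphism is bijective by Theorem 1. Let $\phi$ have degree one, with family $E$ as in (5). Since $\operatorname{Ext}^2$ vanishes on $C$, formula (2) shows that all four groups $\operatorname{Ext}^2_X$ among the outer terms of (5) vanish. Thus $\operatorname{Ext}^2_X(E,E)=0$.

We have $\phi^*T_M=R^1\pi_*\mathcal End_0E$, where $\mathcal End_0$ denotes trace-free endomorphisms. Hence
$$H^1(\mathbb P^1,\phi^*T_M)=H^2(X,\mathcal End_0E)\subseteq\operatorname{Ext}^2_X(E,E)=0.$$
So $\operatorname{Hom}_1(\mathbb P^1,M)$ is smooth at $\phi$, of dimension $\chi(\phi^*T_M)$. This equals $\dim M+2h$, because $-K_M=2h\Theta$ [DN]. By Zariski's main theorem, a bijective morphism between smooth complex varieties of the same pure dimension is an isomorphism. ∎

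### Minimal rational curves

The same argument gives Sun's characterization of Hecke curves [Su] for curves through a $(1,1)$-stable bundle $V$. This condition means that $\delta(W)>r/h$ for every subsheaf $W\subset V$ with $0<\operatorname{rk}W<r$. It holds for general $V$ when $g\ge4$ [NR].

Let $\phi$ be nonconstant, with $\phi(o)=[V]$. A subsheaf of $V$ of finite colength $m$ has $\delta=mr/h$. So (4) gives $\deg\phi\ge r/h$, with equality exactly when $V/W_0\cong\mathcal O_x$ for some $x$ and $W_1=V$. Step 2 used only that $W_0\ne V=W_1$. In the case of equality it therefore shows that $\phi$ is a pencil in $\mathbb P\operatorname{Ext}^1(\mathcal O_x,W_0)$, that is, a Hecke curve. Conversely, the computation in Step 4 shows that every Hecke curve has degree $r/h$.
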